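\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand\step[1]{\medskip\noindent\textbullet~\emph{\textbf{#1.}}~}
\def\pa{\partial}
\def\eps{\varepsilon}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HP{\mathbb{H}}
\def\E{\mathbf{E}}
\def\PP{\mathbf{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\SLE{\mathrm{SLE}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
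\newtheorem*{eg}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[SLE and free fields in a multiply connected domain]{Couplings of SLE with Gaussian free fields \\ in a multiply connected domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conformally invariant Markovian couplings of $\SLE_\kappa$, $\kappa\ne4$, with a Gaussian free field in a multiply connected domain. The field has the usual values on the outer boundary, and its values on the holes may have any law with exponential moments. These values turn out to be step functions whose jumps form a Coulomb gas of screening charges. As a consequence, a single-valued field exists if and only if $\kappa/4$ or $4/\kappa$ is an integer. We also prove that, with at least two holes, some version of chordal $\SLE_\kappa$ is a flow line of a possibly multivalued free field if and only if $\kappa$ is rational. The proofs derive Ward's equations from the curve and solve them by a positivity argument for Jack polynomials.
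\end{abstract}

\maketitle

\section{Introduction and Main results}

Schramm and Sheffield \cite{SS13} showed that chordal $\SLE_4$ is a level line of the Gaussian free field (GFF). Their coupling extends to every $\kappa>0$ once the field is given a background charge, so that it transforms under a conformal map $\varphi$ by
\begin{equation}\label{rule}
\Phi\mapsto \Phi\circ\varphi-2b\arg\varphi',\qquad b=\sqrt{\kappa/8}-\sqrt{2/\kappa}.
\end{equation}
The curve is then a flow line (for $\kappa>4$, a counterflow line) of the field \cite{Du09,MS16}. In the language of conformal field theory (CFT), the correlation functions of the field are martingale observables \cite{KM13}.

In a multiply connected domain, conformal invariance and the domain Markov property leave the drift function of SLE undetermined \cite{BF08}. One would like the free field to select it, and for this one must decide what the field does on the holes. For $\kappa=4$ the field is a scalar, and many boundary conditions are known to work \cite{HBB10,IK13}. Aru and Bordereau \cite{AB24} built Lawler's conformal restriction $\SLE_4$ \cite{La11} from conditioned level lines, and left open whether flow lines can be used for other $\kappa$. Alberts, Byun and Kang \cite{ABK24} proposed a CFT of the GFF for all $\kappa$ and all connectivities, based on Ward's equations of Eguchi-Ooguri type. Their work is our starting point.

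The difficulty for $\kappa\neq4$ is already visible with one circular hole. The boundary values that are constant in a sense compatible with \eqref{rule} are $2b\theta+\mathrm{const}$, where $\theta$ is the angle on the circle. The field then has the period $4\pi b$, which has to be absorbed on the outer boundary. Such fields do couple with variants of SLE in an annulus, see \cite{IK13,BKT23,DHTY26}. If one insists on the outer boundary values of chordal SLE, however, the hole must carry a non-constant function, and there is no conformally natural deterministic choice. Neumann conditions meet a different obstruction \cite[Appendix~A]{IK13}. There remains the possibility of random, non-Gaussian boundary values.

In this paper, we determine all such boundary conditions. The answer is rigid, and it imposes arithmetic conditions on $\kappa$ that have no counterpart in a simply connected domain.

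\subsection{Basic setup}

Throughout, $\kappa\ne4$ and $g\ge1$. We write
\[
a=\sqrt{2/\kappa},\qquad h(\sigma)=\sigma^2/2-b\sigma,\qquad \sigma_+=1/a,\qquad\sigma_-=-2a.
\]
The \emph{screening charges} $\sigma_\pm$ are the two roots of $h(\sigma)=1$. Thus $\sigma_++\sigma_-=2b$ and $\sigma_+\sigma_-=-2$.

By Koebe's theorem it suffices to consider domains $D$ obtained from the upper half-plane $\HP$ by removing $g$ disjoint closed discs. We denote their centres, radii and boundaries by $c_k,r_k,C_k$. Let $\cM$ be the universal cover of the space of pairs $p=(D,\xi)$ with $\xi\in\R$. The cover serves only to fix branches of multivalued functions. The Loewner vector field that keeps the holes circular is constructed in Subsection~\ref{sub:loewner}. It has an expansion
\[
V_\xi(z)=\frac2{z-\xi}+\varpi(p)+O(z-\xi).
\]
For a smooth function $\Lambda$ on $\cM$, the process $\SLE(\kappa,\Lambda)$ is defined by
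\begin{equation}\label{SLE}
\pa_tg_t(z)=V_{\xi_t}(g_t(z)),\qquad d\xi_t=\sqrt\kappa\,dB_t+\Lambda(p_t)\,dt,
\end{equation}
where $p_t=(D_t,\xi_t)$ and $D_t$ is the image of $g_t$. All processes are stopped before $p_t$ leaves a compact subset of $\cM$.

Let $\Phi_{(0)}$ be the Dirichlet GFF in $D$. Its covariance is $2G_D$, where $G_D(z,z')\sim-\log|z-z'|$. A \emph{free field} is a sum $\Phi=\Phi_{(0)}+u$, where $u$ is an independent random harmonic function. We require that $u-2a\arg(z-\xi)$ extends continuously by zero to $\R$ and is bounded near $\infty$. We allow $u$ to be multivalued, with a prescribed period $2\pi(s_k+2b)$ around $C_k$, and call $s_k\in\R$ the \emph{charge} of the $k$-th hole. The field is
\begin{itemize}
\item \emph{single-valued} if $s_k=-2b$ for every $k$;
\item \emph{chordal} if $\sum_ks_k=-2bg$.
\end{itemize}
The second condition says that the field is single-valued near the outer boundary, so that its jump at the target $\infty$ is that of chordal SLE.

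The \emph{boundary data} $f=(f_1,\dots,f_g)$ of $u=u_f$ are the formal series
\begin{equation}\label{data}
f_k(\theta)=u(c_k+r_ke^{i\theta})-2b\theta=\phi_k+s_k\theta+\sum_{l\ne0}\frac il\,\pi_{k,l}\,e^{-il\theta}.
\end{equation}
The coefficients are limits of those on larger concentric circles, so no boundary regularity is assumed. We have $\pi_{k,-l}=\overline{\pi_{k,l}}$, and we put $\pi_{k,0}=s_k$. Under \eqref{rule} the data transform as scalars.

A \emph{family} is a collection $(\PP_p)_{p\in\cM}$ of laws of $u$, with fixed charges, such that near every $(p,z)$, $z\in D$, the quantity $\E_p\exp(\eps|\pa u(z)|)$ is bounded for some $\eps>0$. This ensures that the correlation functions determine the field. A family is \emph{Markov} if its correlation functions are smooth in $p$ and the nodes, and if for some $\SLE(\kappa,\Lambda)$ all the processes
\begin{equation}\label{MO}
t\mapsto\E_{p_t}\prod_{j=1}^n\big(\Phi(g_t(z_j))-2b\arg g_t'(z_j)\big)
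\end{equation}
are local martingales. This is the form the coupling takes in \cite{KM13,ABK24}: given an initial part of the curve, the field in the remaining domain is again a member of the family.

We also need flow lines of fields with non-random data. Write
\[
W=i\pa u=\frac a{z-\xi}+w(z),\qquad \Lambda_f(p)=\kappa a\,w(\xi)+\varpi(p).
\]
Let $f_t$ be the data $f$ carried to $D_t$ by $g_t$. The \emph{flow line} of $\Phi_{(0)}+u_f$ is the process \eqref{SLE} with drift $\Lambda_{f_t}(p_t)$; Lemma~\ref{lem:flow} justifies the name. We say that $\SLE(\kappa,\Lambda)$ is \emph{a flow line of a family} if the following holds for every $p$. When $f$ is sampled from $\PP_p$ and the flow line of $\Phi_{(0)}+u_f$ is run, the process $p_t$ is an $\SLE(\kappa,\Lambda)$ until it leaves some neighbourhood of $p$. Here no smoothness, and no relation between the different $\PP_p$, is required.

Finally, for real-analytic $f$ we define
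\begin{equation}\label{SU}
\begin{split}
S(p,f)&=-\frac1{8\pi}\,\mathrm{f.p.}\!\int_D|\nabla u_f|^2-b\sum_k(s_k+2b)\log r_k,\\
U(p,f)&=S(p,f)+\sum_k\sum_{l\ge1}\frac{|\pi_{k,l}|^2}{2l}.
\end{split}
\end{equation}
The finite part is obtained by removing $\{|z-\xi|<\eps\}$ and $\{|z|>1/\eps\}$ and discarding the multiple of $\log\eps$. By Lemma~\ref{lem:var}, the quadratic function $U$ extends continuously to all data.

\subsection{Main results}

Our first result lists all Markov families.

\begin{thm}[\textbf{Classification of couplings}]\label{thm:class}
A Markov family with charges $s_1,\dots,s_g$ exists if and only if
\begin{equation}\label{quant}
s_k=n_k\sigma_k,\qquad n_k\in\Z_{\ge0},\quad\sigma_k\in\{\sigma_+,\sigma_-\},\qquad k=1,\dots,g.
\end{equation}
In this case the Markov families are exactly the following. The boundary data are the step functions
\begin{equation}\label{stepdata}
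f_k(\theta)=x_k+2\pi\sigma_k\sum_{j=1}^{n_k}\Big\lceil\frac{\theta-\theta_{k,j}}{2\pi}\Big\rceil,\qquad \theta_{k,1}<\dots<\theta_{k,n_k}<\theta_{k,1}+2\pi,
\end{equation}
and the real parameters $(\theta_{k,j})$, $(x_k)$ have the law
\begin{equation}\label{law}
\frac{e^{U(p,f)}}{Z(p)}\prod_{k=1}^g\prod_{i<j}\big|e^{i\theta_{k,i}}-e^{i\theta_{k,j}}\big|^{\sigma_k^2}\;\prod_{k,j}d\theta_{k,j}\;\mathsf M(dx).
\end{equation}
Here $x_k\in[0,2\pi|\sigma_k|)$ if $n_k\ge1$, and $x_k\in\R$ if $n_k=0$. The measure $\mathsf M$ does not depend on $p$, and is any non-zero measure with $\int e^{-\eps|x|^2}d\mathsf M<\infty$ for all $\eps>0$. The drift function is
\begin{equation}\label{drift}
\Lambda=\kappa\,\pa_\xi\log Z+\varpi,
\end{equation}
and $\SLE(\kappa,\Lambda)$ is a flow line of the family.
\end{thm}

If $\mathsf M$ is Lebesgue measure, then \eqref{law} is $e^U$ times a product of circular $\beta$-ensembles, with $\beta=\sigma_k^2$, and of Lebesgue measures in the $\phi_k$. This family does not depend on the choice of branches.

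\begin{cor}[\textbf{Quantization of $\kappa$}]\label{cor:kappa}
A single-valued Markov family exists if and only if $\kappa/4$ or $4/\kappa$ is an integer. For $g\ge2$, a chordal Markov family exists if and only if $\kappa$ is rational.
\end{cor}

For irrational $\kappa$ the obstruction persists when the Markov property is required only of the curve.

\begin{thm}[\textbf{Rationality theorem}]\label{thm:rat}
Let $g\ge2$. There is a smooth drift function $\Lambda$ such that $\SLE(\kappa,\Lambda)$ is a flow line of a chordal family if and only if $\kappa$ is rational. For irrational $\kappa$ there is no such drift function for $g=1$ either.
\end{thm}

In particular, the negative statement applies to Lawler's SLE whenever its partition function is finite and smooth. See \cite{La11,Du15,AB24} for these properties.

\begin{eg}
For $\kappa=2$ and $\kappa=8$, a single-valued field has one jump on each hole. For $\kappa=12$ and $\kappa=16$ it has two and three jumps, respectively. For $\kappa=3$ there is no single-valued Markov family, but with $g=2$ the charges $s_1=2\sigma_+$, $s_2=\sigma_-$ give a chordal one.
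\end{eg}

\begin{rem}[Comparison with \cite{ABK24}]
For every $\kappa$, the choice $s_1=\dots=s_g=0$ with a point mass $\mathsf M$ gives a Gaussian Markov family. It is multivalued and has the background charge $b(2-2g)$ at the target, which is the neutrality condition of \cite{ABK24}. By Theorem~\ref{thm:class}, no Markov family with a charged hole is Gaussian.

With all the background charge at $\infty$, the formula in \cite[Subsection~1.1]{ABK24} defines a single-valued Gaussian field. For $b\ne0$ our result therefore disagrees with \cite[Theorem~1.3]{ABK24} as stated. The discrepancy comes from the identity $4\pa_\zeta^2G_D(\zeta,z)=v_\zeta'(z)-\overline{v_{\bar\zeta}'(z)}$ in \cite[Subsection~4.2]{ABK24}. For real $\zeta$ its right side has no flux through a slit. The flux of its left side is a non-zero multiple of $\pa_\zeta\pa_nh_k(\zeta)$, where $h_k$ is the harmonic measure of the slit, and this does not vanish identically. The identity enters their argument multiplied by $b$, so the case $\kappa=4$ is unaffected. We use no result of \cite{ABK24}.
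\end{rem}

\begin{rem}[Method and earlier work]
That integrated screening charges preserve conformal symmetry is classical \cite{DF84}. See \cite{FS92} for minimal models in higher genus, \cite{Ka02} for Coulomb gas boundary states, and \cite{BKT23} for annulus SLE. The main point here is that there are no other probabilistic solutions.

We reverse the argument of \cite{ABK24} and deduce Ward's equations from the martingale property. On each hole they reduce to the loop equations of the circular $\beta$-ensemble \cite{WF14}, but for a random hyperfunction whose ``number of particles'' is a real number. Bourgade and Huang \cite{BH26} characterize the $\mathrm{Sine}_\beta$ and $\mathrm{Airy}_\beta$ processes by loop equations among particle systems; here the particles have to be produced. For this we use the relation between Virasoro generators and Jack polynomials \cite{AMOS95,MY95}, and positivity in the spirit of \cite{FQS84}. Testing a loop equation against its own powers, as in Proposition~\ref{prop:apriori}, is an idea used for local laws in \cite{BMP22}.
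\end{rem}

\begin{rem}[Scope]
We do not study the curve after it meets a hole, and we keep the outer boundary values fixed. For rational $\kappa$ we do not decide whether a given drift function, such as Lawler's, comes from a family that is not Markov.
\end{rem}

\section{Boundary data and Loewner vector field}

This section collects the formulas that hold for non-random boundary data.

\subsection{Polynomials in the boundary data}\label{sub:poly}

Let $\Omega\ni\infty$ be the exterior of the $2g$ circles $C_k,\overline{C_k}$. Let $\Gamma\subset\Omega$ consist of $2g$ counterclockwise circles, one around each of them and as close to it as needed. By reflection, $w$ is holomorphic in $\Omega$, with $w(\bar z)=\overline{w(z)}$ and $w(\infty)=0$. Moreover $u=2\im\int W\,dz$.

The \emph{coordinates} of $f$ are the numbers $\phi_k$ and $\pi_{k,l}$, $l\neq0$. We give them the weights $0$ and $|l|$. By Laurent expansion near $C_k$, the norms
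\[
\|f\|_\rho=\sum_k\Big(|\phi_k|+\sum_{l\ge1}\rho^l|\pi_{k,l}|\Big),\qquad0<\rho<1,
\]
are finite, and $f$ determines $u$. Let $\cH$ be the Fr\'echet space defined by these norms. The Poisson kernel of $D$ is real-analytic on the circles, so the Poisson formula gives a function $u_f$ for every $f\in\cH$.

A \emph{polynomial} is a series $F(p,f)$ of monomials of bounded degree in the coordinates. Its coefficients are smooth functions of $p$ that decay exponentially in the weight, locally uniformly in $p$, and the same is required of their derivatives of each order. Convergence of sequences in the algebra $\cP$ of polynomials refers to these weighted bounds. We write $F\equiv F'$ if $F-F'$ depends only on $p$.

By the Poisson formula, $u(z)$ and $w(z)$ are polynomials of degree one. Conversely, by Cauchy's formula each coordinate is, up to a function of $p$, the integral of $W$ over $\Gamma$ against a kernel smooth in $p$. Since $\Gamma$ may be arbitrarily close to $\pa\Omega$, the exponential growth of these kernels in the weight can be made arbitrarily slow. Hence under any family each $\|f\|_\rho$ has a locally bounded exponential moment. If the correlation functions are smooth, then $\E F$ is smooth for $F\in\cP$ and can be differentiated term by term.

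\subsection{Variational formulas}

A vector field $v$, holomorphic near $\pa\Omega$, is \emph{admissible} if $v(\bar z)=\overline{v(z)}$ and
\[
v(z)=\dot c_k+\big(\dot r_k/r_k+i\nu_k(\theta)\big)(z-c_k)\quad\text{on }C_k,
\]
with $\dot c_k\in\C$, $\dot r_k\in\R$ and $\nu_k$ real. It is \emph{tangent} if all $\dot c_k,\dot r_k$ vanish, and \emph{affine} if all $\nu_k$ vanish. Let $\nabla_v$ be the derivative in $p$ in the direction $(\dot c_k,\dot r_k)$. Let $\delta_v$ be the derivative in $f$ in the direction $(-\nu_kf_k')$. We set
\[
T=\tfrac12W^2+bW',\quad\Theta_v=\frac1{2\pi i}\oint_\Gamma vT\,dz,\quad X_v=\nabla_v+\delta_v,\quad\cA_v=X_v+\Theta_v,
\]
and extend these notations complex-linearly in $v$.

When a single hole is considered we drop the index $k$. The subscript $m\in\Z$ then refers to the tangent field with $\nu=-ie^{im\theta}$ on this hole and $\nu=0$ on the others. Thus
\[
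\delta_m\pi_l=l\pi_{l+m},\qquad\delta_m\phi=i\pi_m.
\]
Define $Q_0=0$ and
\[
Q_m=\frac12\sum_{l=1}^m\pi_l\pi_{m-l}-bm\pi_m,\qquad Q_{-m}=-\overline{Q_m}\qquad(m\ge1).
\]
By linearity in $(\nu_k)$ this defines a polynomial $Q_v$.

Suppose that $\pi_l=\sum_j\tau_jz_j^l$ for all $l\in\Z$, with distinct points $z_j=e^{i\theta_j}$ and real $\tau_j$. Then $\delta_v=\sum_j\nu(\theta_j)\pa_{\theta_j}$, and for $m\geq1$
\[
\delta_m\log|z_i-z_j|=\tfrac12(z_i^m+z_j^m)+\sum_{0<l<m}z_i^lz_j^{m-l}.
\]
This gives
\begin{equation}\label{atomic}
Q_v=\delta_v\log\cV+\sum_jh(\tau_j)\nu'(\theta_j),\qquad\cV=\prod_{i<j}|z_i-z_j|^{\tau_i\tau_j}.
\end{equation}

\begin{lem}\label{lem:var}
The function $U$ extends to a polynomial of degree two, and
\begin{equation}\label{var}
\pa_\xi U=a\,w(\xi),\qquad X_vU+Q_v=\Theta_v.
\end{equation}
On each hole, $[\cA_m,\cA_n]=(n-m)\cA_{m+n}$.
\end{lem}

\begin{proof}
By continuity it suffices to prove the identities for real-analytic $f$. Near a hole we use the affine coordinate $z=\varrho e^{i\theta}$ in which $C_k$ is the unit circle. By Green's formula, the derivative of $S$ in a direction $\dot f$ is
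\begin{equation}\label{dS}
\frac1{4\pi}\sum_k\int_{C_k}\dot f_k\,\pa_\varrho u\,d\theta.
\end{equation}
Let $u_k$ be the harmonic function in $\{\varrho>1\}$ that equals $u$ on $C_k$ and for which $u_k-(s_k+2b)\theta$ is bounded. The derivative of $U$ is given by \eqref{dS} with $u-u_k$ in place of $u$. This function is harmonic in an annulus $1\le\varrho\le R$ and vanishes on $C_k$. Hence the $l$-th Fourier coefficient of its normal derivative on $C_k$ is its own coefficient on $\{\varrho=R\}$ multiplied by $|l|/\sinh(|l|\log R)$, or by $1/\log R$ if $l=0$. So the non-constant part of $U$ is a polynomial. The constant part is smooth by the formulas below.

Next we vary $p$. Let $\tilde v$ be a smooth, compactly supported field on $\overline\HP$ that is real on $\R$, constant near $\xi$, and equal to an affine field near the holes. The function obtained by transporting $u$ for time $t$ along $\tilde v$ has the boundary values required at the new parameter. It differs from the harmonic function with these values by a function of energy $O(t^2)$ that vanishes on the boundary. A change of variables now shows that the energy term in \eqref{SU} has the derivative
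\[
-\frac1\pi\re\int_D\bar\pa\tilde v\,W^2=\tilde v(\xi)\,a\,w(\xi)+\frac1{4\pi i}\oint_\Gamma\tilde vW^2dz.
\]
The term with $\log r_k$ contributes $\frac b{2\pi i}\oint_\Gamma\tilde vW'dz$. This proves \eqref{var} for $\pa_\xi$ and for affine $v$.

Finally let $v$ be tangent. On the unit circle $2(zW-b)=f'+i\pa_\varrho u$, and therefore $\im(z^2T)=\frac14f'\pa_\varrho u-\frac b2f''$. By \eqref{dS},
\[
\Theta_v=-\frac1\pi\int\nu\im(z^2T)\,d\theta=\delta_vS-\frac b{2\pi}\int\nu'f'\,d\theta.
\]
Thus $\Theta_m=\delta_mS-bm\pi_m$. Since $\delta_m(S-U)-bm\pi_m=Q_m$, we obtain \eqref{var}. Moreover $\cA_m=e^{-S}(\delta_m-bm\pi_m)e^S$, and the operators $\delta_m-bm\pi_m$ satisfy the stated commutation relations.
\end{proof}

Put $N_k=\sum_{l\ge1}256^{-l}|\pi_{k,l}|^2$.

\begin{lem}\label{lem:small}
For every $\eps>0$ there are $p\in\cM$ and $C<\infty$ such that $U(p,f)\ge-C-\eps\sum_k(\phi_k^2+N_k)$ for all $f\in\cH$.
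\end{lem}

\begin{proof}
Take the holes so small that the annuli $1\le\varrho\le R$ are disjoint and lie in $\HP$. Apply the Dirichlet principle with competitors supported in these annuli. It shows that the quadratic part of $U$ is at least
\[
-\sum_k\Big(\frac{\phi_k^2}{4\log R}+\sum_{l\ge1}\frac{|\pi_{k,l}|^2}{l(R^{2l}-1)}\Big).
\]
By the previous proof, the coefficient of $\pi_{k,l}$ in the linear part is $O(R^{-|l|})$. It remains to choose $R$ large.
\end{proof}

\subsection{Loewner vector field in a circular domain}\label{sub:loewner}

Let $\gamma_k$ be complex conjugation followed by the reflection in $C_k$. These maps generate a Schottky group with fundamental domain $\Omega$. Following Bers \cite{Be67}, we sum over this group and define
\[
V_\zeta(z)=\sum_\gamma\frac{2\gamma'(\zeta)^2}{z-\gamma(\zeta)},\qquad\zeta\in\Omega.
\]
The sets $\gamma(\Omega)$, $\gamma\ne\mathrm{id}$, are disjoint and lie in a bounded set. Comparing areas shows that the series converges locally uniformly. It is holomorphic in $\zeta$ and in the generators, hence smooth in $D$. As a function of $z\in\overline\Omega$ it has its only pole at $\zeta$ and is $O(1/z)$ at infinity. For real $\zeta$ it is real on $\R$.

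\begin{lem}\label{lem:repro}
The field $V_\zeta$ is admissible for real $\zeta$. For $\zeta\in\Omega$ it lies in the complex span of the admissible fields. Every admissible field satisfies
\begin{equation}\label{repro}
v=-\frac1{4\pi i}\oint_\Gamma v(\zeta)V_\zeta\,d\zeta\qquad\text{near }\pa\Omega.
\end{equation}
\end{lem}

\begin{proof}
A field on $C_k$ minus its reflection in $C_k$ is twice its normal component. Hence a field with $v(\bar z)=\overline{v(z)}$ is admissible exactly when each $\gamma_k^*v-v$ is a quadratic polynomial near $\overline{C_k}$. It is tangent exactly when these differences vanish. For a M\"obius map $\gamma$ with denominator $cz+d$,
\[
\frac{\gamma'(\zeta)^2}{\gamma'(z)(\gamma(z)-\gamma(\zeta))}-\frac1{z-\zeta}=\frac1{z-\zeta}\Big(\frac{(cz+d)^3}{(c\zeta+d)^3}-1\Big)
\]
is quadratic in $z$. Summation over the group proves the first two claims.

Now fix $z$ outside $\Gamma$. We claim that $\oint_\Gamma v(\zeta)V_\zeta(z)\,d\zeta=0$. Shrink $\Gamma$ to $\pa\Omega$. If $v$ is tangent, the contributions of $C_k$ and $\overline{C_k}$ cancel, because $V_\zeta(z)\,d\zeta^2$ is invariant under the group and $\gamma_k$ reverses the orientation of the circles. If $v$ is affine, each term of the series gives on each circle a rational $1$-form with poles only at $\gamma^{-1}(z)$ and $\gamma^{-1}(\infty)$. These points lie on the same side of the circle, so the integral vanishes. When $z$ crosses $\Gamma$, the residue of $2/(z-\zeta)$ gives \eqref{repro}.
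\end{proof}

\subsection{Flow lines}

The flow line $(p_t,f_t)$ and the process $\SLE(\kappa,\Lambda)$ have the generators
\[
\cG=\frac\kappa2\pa_\xi^2+\Lambda_f\pa_\xi+X_{V_\xi},\qquad\widehat\cG=\frac\kappa2\pa_\xi^2+\Lambda\pa_\xi+\nabla_{V_\xi},
\]
where $\Lambda_f=\kappa\pa_\xi U+\varpi$. For bounded $t$, and while $p_t$ stays in a compact set, the circle maps induced by $g_t$ are uniformly analytic. Thus for every $\rho<1$ there are $\rho'<1$ and $C$ with
\begin{equation}\label{transport}
\|f_t\|_\rho\le C(1+\|f\|_{\rho'}).
\end{equation}
In particular, the flow line is obtained from $\SLE(\kappa,\varpi)$ by a Girsanov transform with bounded drift. The next lemma is the standard computation of \cite{Du09,IK13} in our setting.

\begin{lem}\label{lem:flow}
For every $f\in\cH$, the correlation functions of $\Phi_{(0)}+u_{f_t}$, evaluated as in \eqref{MO}, are local martingales for the flow line. Moreover,
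\begin{equation}\label{residue}
\Theta_{V_\xi}\equiv-\frac\kappa2\big((\pa_\xi U)^2+\pa_\xi^2U\big)-\varpi\,\pa_\xi U.
\end{equation}
\end{lem}

\begin{proof}
The drift of $u_{f_t}\circ g_t-2b\arg g_t'$ is $\cG u+2\im(V_\xi W-bV_\xi')$. For analytic $f$ this is a single-valued harmonic function that is bounded at infinity and vanishes on $\pa D\setminus\{\xi\}$. Its singular part at $\xi$ is
\[
2\im\Big(\frac{2a+2b-1/a}{(z-\xi)^2}+\frac{2w(\xi)+a\varpi-a\Lambda_f}{z-\xi}\Big)=0.
\]
So the drift vanishes, and by continuity it vanishes for all $f$.

Let $P(z)$ be the inward normal derivative of $G_D(z,\cdot)$ at $\xi$. Comparing boundary values and poles in the same way gives $\pa_\xi u=aP$ and Hadamard's formula
\[
\frac d{dt}\Big|_{t=0}G_{D_t}(g_t(z),g_t(z'))=-P(z)P(z').
\]
Since $\kappa a^2=2$, the covariation of the mean equals the loss of covariance. The first claim now follows from Wick's formula.

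By the residue theorem,
\[
\Theta_{V_\xi}=-\operatorname{Res}_\xi(V_\xi T)\equiv-w(\xi)^2-w'(\xi)/a-\varpi a\,w(\xi).
\]
As $\pa_\xi u$ does not depend on $f$, we have $\pa_\xi^2U\equiv aw'(\xi)$. This gives \eqref{residue}.
\end{proof}

\section{Loop equations on a circle}

In this section we consider the data $(\phi,\pi_l)$ of a single hole, with $\pi_0\in\R$ fixed.

\subsection{Jack polynomials}

Choose $\sigma\in\{\sigma_+,\sigma_-\}$ and put
\[
\alpha=2/\sigma^2\ne1,\qquad y_l=\pi_l/\sigma,\qquad n=y_0,\qquad\pa_l=\pa/\pa y_l.
\]
We regard $y_1,y_2,\dots$ as the power sums in the algebra of symmetric functions. Let
\[
\Delta=\frac12\sum_{l,m\ge1}\big(\alpha\,lm\,y_{l+m}\pa_l\pa_m+(l+m)y_ly_m\pa_{l+m}\big)+\frac{\alpha-1}2\sum_{m\ge1}m(m-1)y_m\pa_m.
\]
We use the following facts from \cite{St89} and \cite[Chapter~VI.10]{Ma95}. The normalized Jack polynomials $J_\lambda$, indexed by partitions, form a homogeneous basis. It is orthonormal for the inner product in which $\alpha l\pa_l$ is adjoint to $y_l$.
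\begin{itemize}
\item $J_\lambda$ is an eigenvector of $\Delta$. Its eigenvalue is the sum of the \emph{contents} $\alpha(j-1)-(i-1)$ of the boxes $(i,j)\in\lambda$.
\item $y_1J_\mu=\sum_\lambda\psi_{\lambda\mu}J_\lambda$, where $\lambda$ is obtained by adding a box to $\mu$ and $\psi_{\lambda\mu}>0$. Consequently $\alpha\pa_1J_\lambda=\sum_\mu\psi_{\lambda\mu}J_\mu$.
\item $J_{(1^m)}$ is a multiple of the elementary symmetric function $e_m$.
\end{itemize}

For $m\ge1$ set $L_m=\alpha(\delta_m+Q_m)$. Since $h(\sigma)=1$, we have $\alpha Q_m=\sum_{l=1}^my_ly_{m-l}+(\alpha-1)my_m$. Therefore, on symmetric functions,
\begin{equation}\label{H}
H:=\frac12\sum_{m\ge1}mL_m\pa_m=\Delta+\frac{n+\alpha-1}2\sum_{m\ge1}my_m\pa_m.
\end{equation}

\begin{lem}\label{lem:cyclic}
Let $\kappa$ be irrational and $\pi_0=2(a-b)$. Then every homogeneous symmetric function of weight $d\ge1$ is a sum $\sum_mL_mF_m$, where $F_m$ has weight $d-m$.
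\end{lem}

\begin{proof}
With $\sigma=\sigma_+$ we have $\alpha=4/\kappa$ and $n=2\alpha-1$. The eigenvalue of $H$ on $J_\lambda$ is $\sum_{(i,j)\in\lambda}\big(\alpha(j+\frac12)-i\big)$. It is non-zero for $\lambda\ne\emptyset$, because $\alpha$ is irrational. So $H$ is invertible in weight $d$.
\end{proof}

\subsection{Positivity}

\begin{prop}\label{prop:pos}
Let $\pi_0\ne0$. Consider a probability measure on the data of one hole under which each $\pi_l$ has all moments. Suppose that
\begin{equation}\label{loop}
\E[\delta_mF+Q_mF]=0,\qquad m\ge1,\quad F\in\C[\pi_{\pm1},\pi_{\pm2},\dots].
\end{equation}
Then $\pi_0=n\sigma$ with $n\in\Z_{\ge1}$ and $\sigma\in\{\sigma_\pm\}$. Almost surely there are $z_1,\dots,z_n$ on the unit circle such that $\pi_l=\sigma\sum_jz_j^l$ for all $l$.
\end{prop}

\begin{proof}
We divide the proof into three steps.

\step{A recursion for norms}
For symmetric functions put $\langle F,F'\rangle=\E[F\overline{F'}]$. Equation \eqref{loop} for $F\overline{F'}$ reads
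\begin{equation}\label{adj}
\langle L_mF,F'\rangle=\alpha\sum_{l\ge1}l\,\E\big[y_{m-l}F\,\overline{\pa_lF'}\big].
\end{equation}
Hence $\langle HF,F'\rangle=\frac\alpha2\sum_{l,m}lm\,\E[y_{m-l}\,\pa_mF\,\overline{\pa_lF'}]$ is a Hermitian form. So Jack polynomials with different $H$-eigenvalues are orthogonal. This applies to two partitions obtained from the same one by adding different boxes, or by removing different boxes, since these boxes have different contents.

For $m=1$, formula \eqref{adj} says that the operators
\[
L_1=(n+\alpha-1)y_1+[\Delta,y_1]\quad\text{and}\quad\alpha\sum_{l\ge1}ly_{l-1}\pa_l=\alpha\big(n\pa_1+[\pa_1,\Delta]\big)
\]
are adjoint. Let $\lambda$ be $\mu$ with the box $(i,j)$ added, and pair $L_1J_\mu$ with $J_\lambda$. After division by $\psi_{\lambda\mu}$ we obtain
\begin{equation}\label{rec}
\ell(i,j)\langle J_\lambda,J_\lambda\rangle=\ell(i-1,j-1)\langle J_\mu,J_\mu\rangle,\qquad\ell(i,j):=n+\alpha j-i.
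\end{equation}
For the circular ensemble this is the known norm formula of \cite[Chapter~VI.10]{Ma95}.

\step{Quantization of the charge}
Suppose that $n\notin\Z_{\ge0}$ and $n\notin-\alpha\Z_{\ge0}$. Then $\ell(i,0)\ne0$ and $\ell(0,j)\neq0$ for all $i,j\ge0$. By induction on the size of $\lambda$, \eqref{rec} shows that $\langle J_\lambda,J_\lambda\rangle>0$ and that $\ell$ does not vanish on the boxes of $\lambda$. It then shows that $\ell(i,j)$ and $\ell(i-1,j-1)$ always have the same sign.

If $\alpha>1$, choose $i$ with $\ell(i,0)<0$. Then $\ell(i+m,m)\to+\infty$ as $m\to\infty$, a contradiction. If $\alpha<1$, choose $j$ with $\ell(0,j)>0$ and use $\ell(m,j+m)\to-\infty$. Since $-\alpha\sigma$ is the other screening charge, we may choose $\sigma$ so that $n\in\Z_{\ge1}$.

\step{The particles}
By \eqref{atomic} and integration by parts, the circular $\sigma^2$-ensemble of $n$ points also satisfies \eqref{loop}. Since $\ell(i,1)\ne0$ for $i\le n+1$, the recursion \eqref{rec} determines $\E|e_n|^2$ and $\E|e_{n+1}|^2$. They therefore have the same values as in that ensemble, namely $1$ and $0$.

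If $F=0$ almost surely, then \eqref{loop} for $F\,\overline{\delta_1F}$ gives $\delta_1F=0$ almost surely. As $\delta_1e_m=e_1e_m-(m+1)e_{m+1}$, all $e_m$ with $m>n$ vanish. By Newton's identities, $y_l=\sum_{j=1}^nz_j^l$ for $l\ge1$, with some $z_j\in\C$. The series $\sum y_lz^l$ converges in the unit disc, so $|z_j|\le1$. Now $\E\prod|z_j|^2=1$ forces $|z_j|=1$.
\end{proof}

\subsection{An a priori bound}

The measure to which we want to apply Proposition~\ref{prop:pos} is known to be finite only after multiplication by $e^{-\eps N}$, where $N=\sum_{l\ge1}256^{-l}|\pi_l|^2$. We now remove this factor. Let $\iota=1$ if $\pi_0=0$, and $\iota=0$ otherwise. Put
\[
\cT_m=Q_m-2i\iota\phi\,\pi_m-\eps\,\delta_mN.
\]

\begin{prop}\label{prop:apriori}
Let $\fn\neq0$ be a measure on the data of one hole. Suppose that for every $\eps\in(0,1)$ all polynomials are integrable for $e^{-\eps N}\fn$, and that
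\begin{equation}\label{damped}
\int(\delta_mF+\cT_mF)\,e^{-\eps N}d\fn=0
\end{equation}
for $m\ge1$ and all polynomials $F\in\cP$ in $\iota\phi$ and the $\pi_l$. Then $\fn$ is finite, and $\pi_l$ and $\iota\phi\pi_l$ have all moments. Moreover, \eqref{damped} holds with $\eps=0$ for $F\in\C[\pi_{\pm1},\pi_{\pm2},\dots]$.
\end{prop}

\begin{proof}
Let $\E$ and $\|\cdot\|_{L^q}$ refer to the normalization of $e^{-\eps N}\fn$. Constants below do not depend on $\eps$. For $\frac14\le\rho\le\frac12$ set
\[
A(z)=\sum_{l\ge1}\pi_lz^l,\qquad M_\rho=\max_{|z|=\rho}|A(z)|,\qquad Y_\rho=1+M_\rho(M_\rho+\iota|\phi|).
\]
Fix $\frac14\le\rho<\rho'\le\frac12$. Put $d=\rho'-\rho$, $\rho_1=(\rho+\rho')/2$ and $\cN=\sum_{m\ge1}\rho_1^{2m}|\cT_m|^2$.

\step{The bound for $\cN$}
We have $|\pi_j|\le(M_{\rho'}+|\pi_0|)(\rho')^{-|j|}$ and $\iota\pi_0=0$. Term by term, this gives
\[
|\delta_m\cT_l|+|\delta_m\overline{\cT_l}|\le C(l+m)^2(\rho')^{-l-m}Y_{\rho'}.
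\]
Apply \eqref{damped} to $F=\rho_1^{2m}\,\overline{\cT_m}\,\cN^{q-1}$, where $q\in\Z_{\ge1}$, and sum over $m$. Using $|\cT_m|\le\rho_1^{-m}\cN^{1/2}$, we get
\[
\E\,\cN^q\le C_q\sum_{l,m\ge1}(l+m)^2\Big(\frac{\rho_1}{\rho'}\Big)^{l+m}\E[Y_{\rho'}\cN^{q-1}].
\]
By H\"older's inequality, $\|\cN\|_{L^q}\le C_qd^{-4}\|Y_{\rho'}\|_{L^q}$.

\step{The bound for $Y_\rho$}
With $c=\pi_0-4i\iota\phi$, we have
\[
\sum_{m\ge1}\cT_mz^m=\tfrac12A(A+c)-bzA'-\eps\sum_{l\ge1}256^{-l}\,l\sum_{m\ge1}(\pi_{l+m}\pi_{-l}-\pi_l\pi_{m-l})z^m.
\]
On $|z|=\rho$ the left side is at most $Cd^{-1}\cN^{1/2}$, and $|zA'|\le Cd^{-1}Y_{\rho'}^{1/2}$. Each series $\sum_{m\geq1}\pi_{m\pm l}z^m$ differs from $z^{\mp l}A$ by $l$ terms, so it is at most $(l+1)4^l(M_\rho+|\pi_0|)$. The last term above is therefore at most $C\eps Y_\rho$.

On the other hand,
\[
\max_{|z|=\rho}|A(A+c)|\ge M_\rho(M_\rho+|c|)/24.
\]
If $|c|\ge2M_\rho$, this follows by evaluating at a maximum point of $|A|$. If $|c|<2M_\rho$, we use $A(0)=0$. The function $|A|$ takes both values $M_\rho$ and $M_\rho/2$ in the closed disc. At one of these two points $|A+c|\ge M_\rho/4$, and the maximum principle applies. For small $\eps$ we conclude that $Y_\rho\le Cd^{-1}(\cN^{1/2}+Y_{\rho'}^{1/2})$.

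\step{Iteration}
The two bounds give $\|Y_\rho\|_{L^q}\le C_qd^{-3}\|Y_{\rho'}\|_{L^q}^{1/2}$. We iterate along the radii $\frac12-2^{-j-2}$, $j\geq0$. Since $\|Y_{1/2}\|_{L^q}$ is finite, we obtain $\|Y_{1/4}\|_{L^q}\le C_q'$ for all small $\eps$.

As $N\le Y_{1/4}$, Markov's inequality yields $\int e^{-\eps N}d\fn\le2\,\fn\{N\le2C_1'\}<\infty$. By monotone convergence, $\fn$ is finite and $Y_{1/4}$ has all moments. Finally $|\delta_mN|\le C_mY_{1/4}$, so we may let $\eps\to0$ in \eqref{damped}.
\end{proof}

\section{Ward's equations}

We say that a family satisfies \emph{Ward's equations} if, for all $F\in\cP$ and all admissible $v$, the function $\E F$ is smooth and
\begin{align}
\pa_\xi\E F&=\E[\pa_\xi F]+\Cov(\pa_\xi U,F),\label{ward1}\\
\nabla_v\E F&=\E[X_vF]+\Cov(\Theta_v,F).\label{ward2}
\end{align}
Here $\Cov$ is bilinear. For affine $v$, \eqref{ward2} is an equation of Eguchi-Ooguri type. For tangent $v$, it says that the boundary condition is conformal. In this section we derive these equations under the hypotheses of each main theorem. Given $\Lambda$, we write
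\[
\cB=\pa_\xi+(\Lambda_f-\Lambda)/\kappa.
\]

\begin{lem}\label{lem:brackets}
Consider a family over an open subset of $\cM$. Let $\cO\ni1$ be a submodule of $\cP$, over the smooth functions of $p$, that is stable under $\cB$ and $\cG$. Suppose that for $F\in\cO$ the function $\E F$ is smooth and
\begin{equation}\label{inter}
\E[\cB F]=\pa_\xi\E F,\qquad\E[\cG F]=\widehat\cG\,\E F.
\end{equation}
Then for $v=\pa_\xi^jV_\xi$, $j\ge0$, the module $\cO$ is stable under $\cA_v$ and \eqref{ward2} holds on $\cO$. If $\cO=\cP$, then Ward's equations hold.
\end{lem}

\begin{proof}
Below, $c$ denotes various smooth functions of $p$. By \eqref{residue},
\[
\cG-\frac\kappa2\cB^2-\Lambda\cB=\cA_{V_\xi}+c.
\]
So for $v=V_\xi$ the operator $\cA_v+c$ preserves $\cO$ and $\E[(\cA_v+c)F]=\nabla_v\E F$. By \eqref{var} we have $\cA_v=e^{-U}(X_v+Q_v)e^U$ and $\cB=e^{-U}\pa_\xi e^U+c$. Hence $[\cB,\cA_v+c]=\cA_{\pa_\xi v}+c$. By induction, the same statement holds for $v=\pa_\xi^jV_\xi$. The choice $F=1$ shows that $c=-\E\Theta_v$, which gives \eqref{ward2}.

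Now let $\cO=\cP$. The first identity in \eqref{inter}, together with its case $F=1$, gives \eqref{ward1}. Fix $p$ and $F$, and let $\mathcal R(v)$ be the difference of the two sides of \eqref{ward2}. It is linear in $v$ and continuous for uniform convergence on any neighbourhood of $\pa\Omega$. The holomorphic function $\zeta\mapsto\mathcal R(V_\zeta)$ vanishes to infinite order at $\xi$, hence on $\Omega$. By \eqref{repro}, $\mathcal R=0$.
\end{proof}

\subsection{Ward's equations from martingale observables}

\begin{prop}\label{prop:markov}
A Markov family satisfies Ward's equations, and $\Lambda=\E\Lambda_f$.
\end{prop}

\begin{proof}
Let $F=\E[\Phi(z_1)\cdots\Phi(z_n)\,|\,f]$, and let $\mathcal L$ be the Lie derivative along $V_\xi$ at the nodes. Lemma~\ref{lem:flow} gives $(\cG+\mathcal L)F=0$. The hypothesis and It\^o's formula give $(\widehat\cG+\mathcal L)\E F=0$. So the second identity in \eqref{inter} holds for $F$.

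By Wick's formula, $F$ equals $\prod u(z_j)$ plus shorter products whose coefficients do not depend on $\xi$. Multiplication by such coefficients preserves the identity. By induction it holds for $\prod u(z_j)$. By differentiation in the nodes and continuity, it holds for every product $F=\prod W(z_j)$ with $z_j\in\Omega\setminus\{\xi\}$.

Now $\xi=\frac1{2\pi ia}\oint zW(z)\,dz$, where the integral is over a small fixed circle surrounding $\xi$. So the identity also holds for $\xi F$. Since $[\cG,\xi]=\kappa\pa_\xi+\Lambda_f$ and $[\widehat\cG,\xi]=\kappa\pa_\xi+\Lambda$, the first identity in \eqref{inter} follows for $F$. For a smooth function $c(p)$ we have
\[
\cG(cF)=c\,\cG F+\kappa(\pa_\xi c)\,\cB F+(\widehat\cG c)F.
\]
Thus the pair of identities is preserved under multiplication by $c$. By Subsection~\ref{sub:poly} it extends to monomials in the coordinates, and then to $\cP$. Lemma~\ref{lem:brackets} applies, and $\E[\cB1]=0$ gives the formula for $\Lambda$.
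\end{proof}

\subsection{Ward's equations from the law of the curve}

\begin{prop}\label{prop:curve}
Let $\kappa$ be irrational. If $\SLE(\kappa,\Lambda)$ is a flow line of a chordal family, then the family satisfies Ward's equations.
\end{prop}

\begin{proof}
We show that the curve determines the expectations of a dense set of polynomials.

\step{Filtering}
Run the flow line with $f$ sampled from $\PP_p$. Stop it at time $1$, or on leaving a small neighbourhood of $p$ if this happens earlier. A hat over a process denotes conditional expectation given the past of $\xi$. We use the filtering equation of \cite{FKK72}: if
\[
d\xi=A\,dt+\sqrt\kappa\,dB,\qquad dF=K_0\,dt+\sqrt\kappa\,K_1\,dB,
\]
where $A,F,K_0,K_1$ have bounded moments of all orders, then
\[
d\widehat F=\widehat{K_0}\,dt+\big(\widehat{K_1}+\kappa^{-1}(\widehat{FA}-\widehat F\widehat A)\big)(d\xi-\widehat A\,dt).
\]
By \eqref{transport}, it applies to $F(p_t,f_t)$ for $F\in\cP$, with $A=\Lambda_f$, $K_0=\cG F$ and $K_1=\pa_\xi F$. The drift of $\xi$ in its own filtration is $\widehat A$, so $\widehat A=\Lambda(p_t)$ by hypothesis.

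Let $\cO$ consist of those $F\in\cP$ for which there is a smooth function $F^\circ$ on $\cM$ with the following property. For every starting point, $\widehat F=F^\circ(p_t)$ almost surely for almost every $t$ before the stopping time. Taking expectations and letting $t\downarrow0$ shows that $F^\circ=\E F$. For $F\in\cO$, compare the filtering equation with It\^o's formula for $F^\circ(p_t)$. This shows that $\cB F$ and $\cG F$ belong to $\cO$ and that \eqref{inter} holds. So Lemma~\ref{lem:brackets} applies to $\cO$.

\step{Passing to the closure}
From now on we work over a small neighbourhood of a given point of $\cM$. Let $\overline\cO$ be the smallest sequentially closed submodule of $\cP$ containing $\cO$. It is stable under the continuous operators $\cB$ and $\cG$.

A covector that annihilates $\nabla_v$ for all $v=\pa_\xi^jV_\xi$ annihilates every $\nabla_{V_\zeta}$ by analyticity, and hence every $\nabla_v$ by \eqref{repro}. So $\pa_\xi$ and finitely many of these fields span the tangent bundle locally. By Lemma~\ref{lem:brackets}, for each differential operator $\mathcal D$ in $p$ there is a continuous operator $\mathcal D'$ on $\cP$ such that $\mathcal D\,\E F=\E[\mathcal D'F]$ on $\cO$. The map $\E$ sends convergent sequences of polynomials to locally uniformly convergent sequences. Hence the smoothness of $\E F$ and these identities pass to $\overline\cO$. Thus Lemma~\ref{lem:brackets} applies to $\overline\cO$, and it remains to prove that $\overline\cO=\cP$.

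By Taylor expansion along chains of discs, a holomorphic $\cP$-valued function on a connected set takes values in $\overline\cO$ if all its derivatives at one point do. Starting with the expansion at $\zeta=\xi$, we see that $\overline\cO$ is stable under $\cA_{V_\zeta}$ for all $\zeta$ near $\R\cup\{\infty\}$.

\step{Expansion at the target}
Write $W=\sum_{l\ge0}\omega_lz^{-l-1}$ near $\infty$. Since the family is chordal, $\omega_0=a$. For $m\ge1$ and large $R$, consider the admissible field
\[
v_m=-\frac1{4\pi i}\oint_{|\zeta|=R}\zeta^{m+1}V_\zeta\,d\zeta.
\]
It extends holomorphically to $\overline\Omega\setminus\{\infty\}$, with $v_m=z^{m+1}+O(1/z)$. The module $\overline\cO$ is stable under
\[
\mathcal L_m=\cA_{v_m}+v_m(\xi)(\pa_\xi+\pa_\xi U)+h(a)v_m'(\xi).
\]
The part of $\mathcal L_m$ of order zero is
\[
\Theta_{v_m}+\operatorname{Res}_\xi(v_mT)=\frac1{2\pi i}\oint_{|z|=R}v_mT\,dz=\frac12\sum_{l=0}^m\omega_l\omega_{m-l}-b(m+1)\omega_m.
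\]
Its first order part is $X=X_{v_m}+v_m(\xi)\pa_\xi$. The function $Xu+2\im(v_mW-bv_m')$ is harmonic in $D$, vanishes on $\pa D$, and has no pole at $\xi$. It is therefore determined by its unbounded part at infinity, which is affine in $\omega_1,\dots,\omega_{m-1}$. Comparing coefficients at infinity, we find that $X\omega_l-l\omega_{l+m}$ is affine in the $\omega_j$ with $j<l+m$.

Give $\omega_l$ the weight $l$. Modulo terms of lower weight, $\mathcal L_m$ then acts on polynomials in $\omega_1,\omega_2,\dots$ as $\delta_m+Q_m$, with $\pi_l=\omega_l$ for $l\geq1$ and $\pi_0=2(a-b)$. By Lemma~\ref{lem:cyclic} and induction on the weight, all these polynomials lie in $\overline\cO$. By analytic continuation from infinity, so do the products $\prod w(z_j)$ with $z_j\in\Gamma$. Integration over $\Gamma$ gives all monomials in the coordinates. Hence $\overline\cO=\cP$.
\end{proof}

\section{SLE martingale observables}

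In this section we solve Ward's equations and prove the main results. The first lemma converts equations for moments into equations for measures.

\begin{lem}\label{lem:ode}
Let $\PP_t$, $0\le t\le t_0$, be probability measures on $\cH$ under which each $\|f\|_\rho$ has an exponential moment, uniformly in $t$. Let $q_t(f)$ be real, continuous in $(t,f)$, and bounded by $C(1+\|f\|_\rho)^2$ for some $\rho$. If $\frac d{dt}\E_tF=\E_t[q_tF]$ for all monomials $F$, then
\[
\PP_t-\PP_0=\int_0^tq_s\PP_s\,ds,\qquad\PP_t=\exp\Big(\int_0^tq_s\,ds\Big)\PP_0.
\]
\end{lem}

\begin{proof}
A finite signed measure whose coordinates have exponential moments is determined by its moments. So the finite-dimensional marginals of $\PP_t$ are weakly continuous, the integral is defined, and the first identity holds. On each set $\{\sup_t|q_t|\le R\}$ it is a linear equation with bounded coefficients. Gronwall's inequality in total variation gives the second identity.
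\end{proof}

\begin{prop}\label{prop:solve}
If a family satisfies Ward's equations, then \eqref{quant} holds and the family has the form \eqref{stepdata}--\eqref{law}.
\end{prop}

\begin{proof}
We first remove the dependence on $p$, and then treat one hole at a time.

\step{Removing the moduli}
Along a smooth path in $\cM$, equations \eqref{ward1}, \eqref{ward2} for affine $v$, and \eqref{var} give $\frac d{dt}\E F=\Cov(\frac d{dt}U,F)$ for monomials $F$. By Lemma~\ref{lem:ode},
\[
\PP_p=Z(p)^{-1}e^{U(p,\cdot)}\,\fm
\]
for a measure $\fm$ that does not depend on $p$.

For tangent fields, \eqref{ward2} reads $\E[\cA_mF]=\E[\Theta_m]\,\E F$. Hence $\E\big[[\cA_m,\cA_n]1\big]=0$, and Lemma~\ref{lem:var} gives $\E\Theta_m=0$ for all $m\in\Z$. So $\E[\cA_vF]=0$ for every tangent $v$.

Let $\Psi_t$ be the flow of $\delta_v$ on $\cH$. It preserves $\cP$ and obeys \eqref{transport}. Lemma~\ref{lem:ode} therefore applies to the images of $\PP_p$ under $\Psi_t$, with $q_t=-\Theta_v\circ\Psi_{-t}$. Integrate $Fe^{-U}$ against the first identity of that lemma and differentiate at $t=0$. This gives
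\begin{equation}\label{free}
\int(\delta_vF+Q_vF)\,d\fm=0.
\end{equation}
Here $F$ is any Borel function that is $C^1$ along the flow and for which $e^{-U(p,\cdot)}(|F|+|\delta_vF|)$ is bounded by a power of $2+\|f\|_\rho$, for some $p$ and $\rho$.

For the rotation of the $k$-th hole we have $\Theta_v=\delta_vU$. The second identity of Lemma~\ref{lem:ode} then says that $\Psi_t$ preserves $\fm$. Taking a full turn, we see that $\fm$ is invariant under $\phi_k\mapsto\phi_k+2\pi s_k$.

\step{One hole}
Fix a hole $k$, drop its index, and put $\chi=\exp\big(-\sum_{j\ne k}(\phi_j^2+N_j)\big)$. If $\pi_0=0$, let $\psi(\phi)=e^{-\phi^2}$. Otherwise choose $\psi\ge0$ smooth and compactly supported, with $\sum_{j\in\Z}\psi(\phi+2\pi j\pi_0)=1$. Let $\fn$ be the projection of $\chi\psi(\phi)\fm$ to the data of this hole.

By Lemma~\ref{lem:small}, we may use $\chi\psi(\phi)e^{-\eps N}F$ in \eqref{free} for any polynomial $F$. If $\pi_0\ne0$ and $F$ does not involve $\phi$, the term containing $\psi'$ integrates to zero by periodicity. So in both cases $\fn$ satisfies the hypotheses of Proposition~\ref{prop:apriori}.

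If $\pi_0\ne0$, Proposition~\ref{prop:pos} now applies to the normalization of $\fn$. By periodicity its conclusion holds $\fm$-almost everywhere. If $\pi_0=0$, use \eqref{damped} with $\eps=0$, $m=1$ and $F=\pi_{-1}$. This gives $\int(b+2i\phi)|\pi_1|^2d\fn=0$, so $\pi_1=0$ almost everywhere because $b\neq0$. The choice $F=\pi_1\pi_{-m-1}$ then gives $\pi_{m+1}=0$ for all $m\ge1$. Thus \eqref{quant} holds, and $\fm$ is carried by data of the form \eqref{stepdata}, except that some jumps might coincide.

\step{The density}
Fix a pattern of coincidences. It is preserved by all the flows $\Psi_t$. Let $\theta_j$ be the distinct jump positions on all the holes, and $\tau_j$ their charges. Let $\fm'$ be the restriction of $\fm$ to this pattern, divided by the product over the holes of the factors $\cV$ in \eqref{atomic}. By \eqref{atomic} and \eqref{free},
\[
\int\sum_j\Big(\pa_{\theta_j}\big(\nu(\theta_j)F\big)+(h(\tau_j)-1)\nu'(\theta_j)F\Big)d\fm'=0
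\]
for all smooth, compactly supported functions $F$ of $(\theta,x)$. By linearity, the same holds when $\nu$ is a trigonometric polynomial whose coefficients are smooth functions of the positions. By Hermite interpolation, we may then prescribe all the numbers $\nu(\theta_j)$ and $\nu'(\theta_j)$.

First take all $\nu(\theta_j)=0$. It follows that $\fm'=0$ unless $h(\tau_j)=1$ for every $j$. The two roots of $h=1$ have opposite signs, so this excludes multiple jumps. Next take the $\nu(\theta_j)$ to be arbitrary constants. Then $\pa_{\theta_j}\fm'=0$ on the convex set of positions in \eqref{stepdata}. Hence $\fm'=\prod d\theta_j\,\mathsf M(dx)$ for some measure $\mathsf M$. The growth condition on $\mathsf M$ follows from $Z(p)<\infty$ and Lemma~\ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Propositions~\ref{prop:markov} and \ref{prop:solve}, a Markov family has the stated form. Its drift function is $\E\Lambda_f=\kappa\,\E[\pa_\xi U]+\varpi$, which is \eqref{drift}.

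Conversely, write \eqref{law} as $Z^{-1}e^U\fm$. The coordinates $\pi_{k,l}$ are uniformly bounded under $\fm$. Hence $U$ is a negative definite quadratic form in $(\phi_k)$ up to $O(1+\sum|\phi_k|)$, locally uniformly in $p$. Also $\phi_k=x_k+\sigma_k\sum_j(\pi-\theta_{k,j})$. So $Z$ is finite and smooth, and \eqref{law} defines a family with smooth correlation functions.

Let $M_t^f$ be the density of the flow line with data $f$ with respect to $\SLE(\kappa,\varpi)$. Then
\[
d\log M_t^f=\sqrt\kappa\,\pa_\xi U\,dB_t-\frac\kappa2(\pa_\xi U)^2dt.
\]
By It\^o's formula, \eqref{var} and \eqref{residue}, there is a smooth function $c$ on $\cM$ such that
\[
M_t^f=\exp\Big(U(p_t,f_t)-U(p,f)+\int_0^t\big(Q_{V_{\xi_s}}(f_s)-c(p_s)\big)ds\Big).
\]
By \eqref{atomic} and $h(\sigma_k)=1$, the function $Q_v$ is the divergence of $\delta_v$ with respect to $\fm$. Thus, for a fixed path $(p_s)$, the map $f\mapsto f_t$ has the Jacobian $\exp\int_0^tQ_{V_{\xi_s}}(f_s)\,ds$. Changing variables, we obtain for bounded $F$
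\begin{equation}\label{bayes}
\int F(f_t)M_t^f\,\PP_p(df)=\frac{Z(p_t)}{Z(p)}\,e^{-\int_0^tc(p_s)ds}\;\E_{p_t}F.
\end{equation}
Take $F=1$. By Girsanov's theorem, the flow line with data sampled from $\PP_p$ is $\SLE(\kappa,\Lambda)$ with the drift function \eqref{drift}. For general $F$, \eqref{bayes} says that the conditional law of $f_t$ given the curve is $\PP_{p_t}$. So the processes \eqref{MO} are the conditional expectations of those in Lemma~\ref{lem:flow}. The latter, stopped before the curve approaches the nodes, are integrable martingales by \eqref{transport}. Hence the family is Markov.
\end{proof}

\begin{rem}[Null-vector equation]
For $F=1$ the right side of \eqref{bayes} is a martingale. Thus the positive Coulomb gas integral $Z$ satisfies the null-vector equation $\big(\frac\kappa2\pa_\xi^2+\varpi\,\pa_\xi+\nabla_{V_\xi}-c\big)Z=0$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
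We have $-2b=(4/\kappa-1)\sigma_+=(\kappa/4-1)\sigma_-$. Together with \eqref{quant}, this proves the first claim.

In a chordal Markov family, let $n_\pm$ be the total numbers of jumps of the two types. Then $n_+\sigma_++n_-\sigma_-=-g(\sigma_++\sigma_-)$, that is,
\[
\frac4\kappa=\frac{n_++g}{n_-+g}.
\]
So $\kappa$ is rational. Conversely, let $g\ge2$ and $4/\kappa=q_+/q_-$ with positive integers $q_\pm$. The charges $s_1=g(q_+-1)\sigma_+$, $s_2=g(q_--1)\sigma_-$ and $s_k=0$ for $k\ge3$ are chordal and satisfy \eqref{quant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
For rational $\kappa$ and $g\ge2$, Corollary~\ref{cor:kappa} gives a chordal Markov family. By Theorem~\ref{thm:class}, the associated $\SLE(\kappa,\Lambda)$ is a flow line of it.

Let $\kappa$ be irrational and $g\ge1$, and suppose that some $\SLE(\kappa,\Lambda)$ is a flow line of a chordal family. By Propositions~\ref{prop:curve} and \ref{prop:solve}, its charges satisfy \eqref{quant}. The computation in the previous proof then shows that $\kappa$ is rational, a contradiction.
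\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK24} T.~Alberts, S.-S.~Byun and N.-G.~Kang, \emph{Conformal field theory of Gaussian free fields in a multiply connected domain}, arXiv:2407.08220.

\bibitem{AB24} J.~Aru and P.~Bordereau, \emph{SLE and its partition function in multiply connected domains via the Gaussian free field and restriction measures}, arXiv:2405.20148.

\bibitem{AMOS95} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi, \emph{Collective field theory, Calogero-Sutherland model and generalized matrix models}, Phys. Lett. B 347 (1995).

\bibitem{BF08} R.~O.~Bauer and R.~M.~Friedrich, \emph{On chordal and bilateral SLE in multiply connected domains}, Math. Z. 258 (2008).

\bibitem{Be67} L.~Bers, \emph{Inequalities for finitely generated Kleinian groups}, J. Analyse Math. 18 (1967).

\bibitem{BH26} P.~Bourgade and J.~Huang, \emph{Loop equations characterize random matrix statistics}, arXiv:2607.07617.

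\bibitem{BMP22} P.~Bourgade, K.~Mody and M.~Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. 390 (2022).

\bibitem{BKT23} S.-S.~Byun, N.-G.~Kang and H.-J.~Tak, \emph{Conformal field theory for annulus SLE: partition functions and martingale-observables}, Anal. Math. Phys. 13 (2023).

\bibitem{DHTY26} X.~Di, N.~Holden, Z.~Tu and P.~Yu, \emph{Oriented planar maps and annular mating of trees}, arXiv:2608.27630.

\bibitem{DF84} V.~S.~Dotsenko and V.~A.~Fateev, \emph{Conformal algebra and multipoint correlation functions in 2D statistical models}, Nuclear Phys. B 240 (1984).

\bibitem{Du09} J.~Dub\'edat, \emph{SLE and the free field: partition functions and couplings}, J. Amer. Math. Soc. 22 (2009).

\bibitem{Du15} J.~Dub\'edat, \emph{SLE and Virasoro representations: localization}, Comm. Math. Phys. 336 (2015).

\bibitem{FS92} G.~Felder and R.~Silvotti, \emph{Conformal blocks of minimal models on a Riemann surface}, Comm. Math. Phys. 144 (1992).

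\bibitem{FQS84} D.~Friedan, Z.~Qiu and S.~Shenker, \emph{Conformal invariance, unitarity, and critical exponents in two dimensions}, Phys. Rev. Lett. 52 (1984).

\bibitem{FKK72} M.~Fujisaki, G.~Kallianpur and H.~Kunita, \emph{Stochastic differential equations for the non linear filtering problem}, Osaka J. Math. 9 (1972).

\bibitem{HBB10} C.~Hagendorf, D.~Bernard and M.~Bauer, \emph{The Gaussian free field and $\SLE_4$ on doubly connected domains}, J. Stat. Phys. 140 (2010).

\bibitem{IK13} K.~Izyurov and K.~Kyt\"ol\"a, \emph{Hadamard's formula and couplings of SLEs with free field}, Probab. Theory Related Fields 155 (2013).

\bibitem{KM13} N.-G.~Kang and N.~G.~Makarov, \emph{Gaussian free field and conformal field theory}, Ast\'erisque 353 (2013).

\bibitem{Ka02} S.~Kawai, \emph{Coulomb-gas approach for boundary conformal field theory}, arXiv:hep-th/0201146.

\bibitem{La11} G.~F.~Lawler, \emph{Defining SLE in multiply connected domains with the Brownian loop measure}, arXiv:1108.4364.

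\bibitem{Ma95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MS16} J.~Miller and S.~Sheffield, \emph{Imaginary geometry I: interacting SLEs}, Probab. Theory Related Fields 164 (2016).

\bibitem{MY95} K.~Mimachi and Y.~Yamada, \emph{Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials}, Comm. Math. Phys. 174 (1995).

\bibitem{SS13} O.~Schramm and S.~Sheffield, \emph{A contour line of the continuum Gaussian free field}, Probab. Theory Related Fields 157 (2013).

\bibitem{St89} R.~P.~Stanley, \emph{Some combinatorial properties of Jack symmetric functions}, Adv. Math. 77 (1989).

\bibitem{WF14} N.~S.~Witte and P.~J.~Forrester, \emph{Loop equation analysis of the circular $\beta$ ensembles}, arXiv:1409.6038.

\end{thebibliography}

\end{document}
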